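\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,top=1in,left=1.2in,right=1.2in,bottom=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\uh}{\mathcal{U}(\mathfrak{h})}
\newcommand{\ug}{\mathcal{U}(\mathfrak{sl}_{n+1})}
\newcommand{\g}{\mathfrak{sl}_{n+1}}
\newcommand{\hs}{\mathfrak{h}^{*}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}

\begin{document}

\title{A short proof of the classification of\\ $\mathfrak{sl}_{n+1}$-module structures on $\uh$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short and elementary proof of Nilsson's classification of the $\g$-modules which are free of rank $1$ over $\uh$.
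For $n\geq 2$ we show directly that every such module satisfies the relations $e_{i,j}e_{j,k}=(h_{j}-b)e_{i,k}$ for a scalar $b$. The whole action can then be read off by unique factorization.
We also recover the submodule structure of these modules.
\end{abstract}

\section{Introduction and description of the results}

Apart from $\mathfrak{sl}_{2}$, which was treated by Block \cite{Bl}, the simple modules over a complex simple Lie algebra are known only within special classes.
One such class consists of the weight modules with finite dimensional weight spaces, see \cite{Ma}.
Another arises from the modules on which the enveloping algebra of a Cartan subalgebra $\mathfrak{h}$ acts freely.
Its study began with \cite{N1}, where Nilsson classified the objects of the category $\ca{M}$ of $\g$-modules which are free of rank $1$ over $\uh$.

The proof in \cite{N1} starts from $2n$ unknown polynomials and determines their degrees, prime factors and coefficients in a sequence of lemmas.
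It ends with a case analysis of how these polynomials can share factors, in which $n=2$ and $n=3$ need separate attention.
Later papers extend the result to the other simple Lie algebras \cite{N2} and to Kac-Moody algebras \cite{CTZ}, realize the modules by differential operators \cite{TZ,GN}, and study higher rank \cite{Me}.
As far as we know, they all rely on \cite{N1} for the completeness of the list in type $A$.
The present paper gives a proof which is uniform in $n\geq 2$ and uses none of these results.

We work over $\bb{C}$, and all indices run through $I:=\{1,\ldots,n+1\}$ unless stated otherwise. Let $e_{i,j}$ be the matrix units, let $\mathfrak{h}\subset\g$ be the diagonal subalgebra, and put
\[h_{k}:=e_{k,k}-\frac{1}{n+1}\sum_{l\in I}e_{l,l}\qquad (k\in I).\]
Then $\ca{P}:=\uh$ is the polynomial ring $\bb{C}[h_{1},\ldots,h_{n}]$, and $h_{n+1}=-(h_{1}+\cdots+h_{n})$.
For $i\neq j$, let $\sigma_{i,j}$ be the automorphism of $\ca{P}$ which sends $h_{i}$ to $h_{i}-1$, sends $h_{j}$ to $h_{j}+1$, and fixes the other $h_{k}$.
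The following example shows the relation on which our proof is based.

\begin{ex}
Multiplication by $\mathfrak{h}$ and the rule $e_{i,j}\cdot f=h_{j}\sigma_{i,j}(f)$ make $\ca{P}$ an object of $\ca{M}$. For distinct $i,j,k$ we have
\[e_{i,j}\cdot e_{j,k}\cdot f=h_{j}h_{k}\sigma_{i,k}(f)=h_{j}(e_{i,k}\cdot f).\]
\end{ex}

We state the classification in the symmetric notation of \cite{CLNZ}. The symbol $\delta_{X}$ is $1$ if the statement $X$ holds and $0$ otherwise.

\begin{thm}[Nilsson]
\label{main}
For $a\in(\bb{C}^{*})^{n+1}$, $b\in\bb{C}$ and $S\subset I$, let $M(a,b,S)$ be the space $\ca{P}$ with $\mathfrak{h}$ acting by multiplication and with
\begin{equation}
\label{action}
e_{i,j}\cdot f=\frac{a_{i}}{a_{j}}\,(h_{i}-b-1)^{\delta_{i\notin S}}\,(h_{j}-b)^{\delta_{j\in S}}\,\sigma_{i,j}(f)\qquad (i\neq j).
\end{equation}
\begin{enumerate}[$($i$)$]
\item\label{m1} Each $M(a,b,S)$ is an $\g$-module.
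\item\label{m2} Every object of $\ca{M}$ is isomorphic to some $M(a,b,S)$.
\item\label{m3} For $n\geq2$, we have $M(a,b,S)\simeq M(a',b',S')$ if and only if $a'\in\bb{C}^{*}a$, $b'=b$ and $S'=S$.
\end{enumerate}
\end{thm}

The new step is Lemma~\ref{key}. The elements $e_{i,j}e_{j,k}-h_{j}e_{i,k}$ and $e_{i,k}$ have the same weight, so on an object of $\ca{M}$ their ratio is a rational function.
Both commute with all root vectors $e_{i,l}$ in row $i$. Hence this ratio is periodic in $n$ independent directions, and so it is constant.

The resulting relations are the familiar ones satisfied by the realization of $\g$ in a Weyl algebra.
That realization is central to the study of modules with one-dimensional weight spaces \cite{BL,BBL}, and differential operators and their Fourier transforms are used to construct the objects of $\ca{M}$ in \cite{GN}.
Dividing by commuting root vectors is also a classical device, see \cite{Jo,Ma}.
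What we add is the observation that the relations follow at once from freeness of rank $1$, before anything is known about the action.

Section~\ref{prelim} contains the preliminaries. Section~\ref{sl2} treats $n=1$, and is not needed for larger $n$.
In Section~\ref{sln} we prove Theorem~\ref{main}, convert it to the original formulation \cite[Theorem~30]{N1} in Corollary~\ref{skeleton}, and determine all submodules of the objects of $\ca{M}$.

\section{Preliminaries}
\label{prelim}

\subsection{Translations of $\uh$}
We regard $\ca{P}$ as the ring of polynomial functions on
\[\hs=\{\lambda\in\bb{C}^{n+1}\mid\lambda_{1}+\cdots+\lambda_{n+1}=0\},\qquad h_{k}(\lambda)=\lambda_{k}.\]
Let $\alpha_{i,j}\in\hs$ be the root with entry $1$ in position $i$ and entry $-1$ in position $j$. Then $\sigma_{i,j}(f)(\lambda)=f(\lambda-\alpha_{i,j})$, and the same formula extends $\sigma_{i,j}$ to rational functions.
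We write $\bb{N}_{0}$ for the set of nonnegative integers.

\begin{lemma}
\label{periodic}
Fix $i\in I$.
\begin{enumerate}[$($i$)$]
\item\label{p1} If $\lambda\in\hs$ and $f\in\ca{P}$ vanishes on $\lambda+\sum_{l\neq i}\bb{N}_{0}\alpha_{i,l}$, then $f=0$.
\item\label{p2} A rational function on $\hs$ which is fixed by $\sigma_{i,l}$ for all $l\neq i$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots $\alpha_{i,l}$ with $l\neq i$ form a basis of $\hs$. So \eqref{p1} just says that a polynomial vanishing on $\bb{N}_{0}^{n}$ is zero.
For \eqref{p2}, write the function as $f/g$ and choose $\lambda$ with $g(\lambda)\neq0$.
Invariance gives $f(\lambda+\alpha)g(\lambda)=f(\lambda)g(\lambda+\alpha)$ for all $\alpha\in\sum_{l\neq i}\bb{Z}\alpha_{i,l}$. By \eqref{p1}, the polynomial $g(\lambda)f-f(\lambda)g$ is zero.
\end{proof}

\subsection{Action of root vectors}
Choosing a free generator, we identify any object of $\ca{M}$ with $\ca{P}$, on which $\mathfrak{h}$ acts by multiplication.
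For $p\in\ca{P}$ we write $p\sigma_{i,j}$ for the operator $f\mapsto p\,\sigma_{i,j}(f)$. The next lemma is also the starting point of \cite{N1}.

\begin{lemma}
\label{roots}
Let $M\in\ca{M}$ and put $p_{i,j}:=e_{i,j}\cdot1$ for $i\neq j$.
\begin{enumerate}[$($i$)$]
\item The element $e_{i,j}$ acts on $M$ as $p_{i,j}\sigma_{i,j}$, and $p_{i,j}\neq0$.
\item Two objects of $\ca{M}$ are isomorphic if and only if they have the same polynomials $p_{i,j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $[h_{k},e_{i,j}]=(\delta_{k,i}-\delta_{k,j})e_{i,j}$ we get $e_{i,j}f=\sigma_{i,j}(f)e_{i,j}$ in $\ug$ for all $f\in\ca{P}$. Applying this to $1\in M$ gives the formula for the action.
If $p_{i,j}$ were zero, then $h_{i}-h_{j}=[e_{i,j},e_{j,i}]$ would act as zero, which it does not.
Finally, an isomorphism is a $\ca{P}$-linear bijection of $\ca{P}$. It is therefore multiplication by a nonzero scalar, and the two actions coincide.
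\end{proof}

\subsection{Twisting by automorphisms}
The twist of a module by an automorphism $\varphi$ of $\g$ is the same space with $x$ acting as $\varphi(x)$. Twisting does not change the set of submodules.
For $c\in(\bb{C}^{*})^{n+1}$, let $\mathrm{F}_{c}$ be the twist by $e_{i,j}\mapsto\frac{c_{i}}{c_{j}}e_{i,j}$, and let $\mathrm{F}_{\tau}$ be the twist by $\tau:e_{i,j}\mapsto-e_{j,i}$.
On $\ca{P}$, the map $\tau$ is the substitution $h_{k}\mapsto-h_{k}$, and for $M\in\ca{M}$ it is a $\ca{P}$-linear bijection $\mathrm{F}_{\tau}(M)\to\ca{P}$.
Hence both twists preserve $\ca{M}$, and their effect on the polynomials of Lemma~\ref{roots} is
\begin{equation}
\label{twists}
\mathrm{F}_{c}:\ p_{i,j}\mapsto\frac{c_{i}}{c_{j}}\,p_{i,j},\qquad\qquad \mathrm{F}_{\tau}:\ p_{i,j}\mapsto-\tau(p_{j,i}).
\end{equation}

\section{The $\mathfrak{sl}_{2}$ case}
\label{sl2}
Let $n=1$. Write $h:=h_{1}=-h_{2}$ and $\sigma:=\sigma_{1,2}$, and for $c\in\bb{C}^{*}$ abbreviate $M((c,1),b,S)$ to $M(c,b,S)$. The argument here is essentially that of \cite{N1}.

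\begin{prop}
\label{rankone}
Parts \eqref{m1} and \eqref{m2} of Theorem~\ref{main} hold for $n=1$. The only isomorphisms between modules with different parameters $(c,b,S)$ are
\[M(c,b,S)\simeq M(c,-b-1,S)\ \text{ for }|S|=1,\qquad M(c,b,\varnothing)\simeq M(-c,-b-1,I).\]
\end{prop}
\begin{proof}
The operators $e_{1,2}=p\sigma$ and $e_{2,1}=q\sigma^{-1}$ define a module exactly when $g:=p\,\sigma(q)$ satisfies $g-\sigma^{-1}(g)=2h$.
This determines $g$ up to an additive constant, so the solutions are
\[g=-h^{2}+h+b(b+1)=(h_{1}-b-1)(h_{2}-b),\qquad b\in\bb{C}.\]
Distributing the two linear factors between $p$ and $\sigma(q)$, up to a scalar $c$, gives precisely the four cases of \eqref{action}.
For $S=\{1\},\{2\},I,\varnothing$ we get $p=c$, $cg$, $-c(h+b)$, $c(h-b-1)$, respectively.
By Lemma~\ref{roots}, the pair $(p,g)$ is a complete isomorphism invariant, and $g$ determines $b$ up to $b\mapsto-b-1$. This gives the stated list.
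\end{proof}

\section{The $\mathfrak{sl}_{n+1}$ case}
\label{sln}

\subsection{Two quadratic relations}
In this subsection $n\geq2$ and $M\in\ca{M}$.

\begin{lemma}
\label{key}
There exists $b\in\bb{C}$ such that, as operators on $M$,
\begin{equation}
\label{rel1}
e_{i,j}e_{j,k}=(h_{j}-b)\,e_{i,k}\qquad\text{for all distinct }i,j,k.
\end{equation}
\end{lemma}
\begin{proof}
Fix distinct $i,j,k$ and put $z:=e_{i,j}e_{j,k}-h_{j}e_{i,k}\in\ug$.
The elements $e_{i,l}$ with $l\neq i$ commute with each other, and they also commute with $z$. Indeed, for $l\neq j$ the element $e_{i,l}$ commutes with $e_{j,k}$ and $h_{j}$, while
\[[e_{i,j},z]=e_{i,j}[e_{i,j},e_{j,k}]-[e_{i,j},h_{j}]e_{i,k}=e_{i,j}e_{i,k}-e_{i,j}e_{i,k}=0.\]
Since $\sigma_{i,j}\sigma_{j,k}=\sigma_{i,k}$, the element $z$ acts on $M$ as $f\sigma_{i,k}$ for some $f\in\ca{P}$.
Applying $e_{i,l}z=ze_{i,l}$ and $e_{i,l}e_{i,k}=e_{i,k}e_{i,l}$ to $1\in M$, we get
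\[p_{i,l}\,\sigma_{i,l}(f)=f\,\sigma_{i,k}(p_{i,l}),\qquad p_{i,l}\,\sigma_{i,l}(p_{i,k})=p_{i,k}\,\sigma_{i,k}(p_{i,l}).\]
Dividing the first equation by the second shows that $f/p_{i,k}$ is fixed by $\sigma_{i,l}$ for every $l\neq i$.
By Lemma~\ref{periodic} it is a constant, say $-b$. This proves \eqref{rel1} for the chosen triple.

The same $b$ works for all triples by symmetry. The annihilator of $M$ in $\ug$ is a two-sided ideal.
For any root vector $e$ it is therefore stable under the locally nilpotent derivation $\operatorname{ad}e$, and hence under $\exp(\operatorname{ad}e)$, which is induced by conjugation by the matrix $1+e$.
These matrices generate $SL_{n+1}(\bb{C})$, and this group contains a scalar multiple of each permutation matrix.
So the annihilator is stable under all permutations of the indices.
\end{proof}

\begin{lemma}
\label{product}
With $b$ as in Lemma~\ref{key}, we have
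\begin{equation}
\label{rel2}
p_{i,j}\,\sigma_{i,j}(p_{j,i})=(h_{i}-b-1)(h_{j}-b)\qquad\text{for all }i\neq j.
\end{equation}
\end{lemma}
\begin{proof}
The left side is the polynomial by which $e_{i,j}e_{j,i}$ acts. Choose a third index $k$. Using \eqref{rel1} twice, we have on $M$
\[e_{i,j}e_{j,i}e_{i,k}=e_{i,j}(h_{i}-b)e_{j,k}=(h_{i}-b-1)e_{i,j}e_{j,k}=(h_{i}-b-1)(h_{j}-b)e_{i,k}.\]
Apply this to $1$ and cancel $p_{i,k}$.
\end{proof}

\subsection{Classification of the objects of $\ca{M}$}

\begin{proof}[Proof of Theorem~\ref{main}]
To prove \eqref{m1}, take independent variables $x_{1},\ldots,x_{n+1}$ and let $\rho_{i}$ be the substitution $x_{i}\mapsto x_{i}-1$. Define operators on $\bb{C}[x_{1},\ldots,x_{n+1}]$ by
\[u_{i}:=a_{i}(x_{i}-b-1)^{\delta_{i\notin S}}\rho_{i},\qquad v_{i}:=a_{i}^{-1}(x_{i}-b)^{\delta_{i\in S}}\rho_{i}^{-1}.\]
Whether or not $i\in S$, we have $u_{i}v_{i}=x_{i}-b-1$ and $v_{i}u_{i}=x_{i}-b$, and operators with different indices commute.
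Thus $[v_{i},u_{j}]=\delta_{i,j}$, which gives
\[[u_{i}v_{j},u_{k}v_{l}]=\delta_{j,k}u_{i}v_{l}-\delta_{i,l}u_{k}v_{j}.\]
So $e_{i,j}\mapsto u_{i}v_{j}$ is a representation of $\mathfrak{gl}_{n+1}$.
It commutes with multiplication by $x:=x_{1}+\cdots+x_{n+1}$, and $h_{k}$ acts in it as $x_{k}-\frac{x}{n+1}$.
The quotient by the ideal $(x)$, identified with $\ca{P}$ through $x_{k}\mapsto h_{k}$, is $M(a,b,S)$.

To prove \eqref{m2} we may assume $n\geq2$, by Proposition~\ref{rankone}. Then any two of the $h_{k}$ are linearly independent.
Let $M\in\ca{M}$ and take $b$ from Lemma~\ref{key}. By \eqref{rel2} and unique factorization,
\[p_{i,j}=a_{i,j}(h_{i}-b-1)^{s_{i,j}}(h_{j}-b)^{t_{i,j}}\qquad\text{with }a_{i,j}\in\bb{C}^{*}\text{ and }s_{i,j},t_{i,j}\in\{0,1\}.\]
Relation \eqref{rel1} says that $p_{i,j}\,\sigma_{i,j}(p_{j,k})=(h_{j}-b)p_{i,k}$, that is,
\begin{multline*}
a_{i,j}a_{j,k}\,(h_{i}-b-1)^{s_{i,j}}(h_{j}-b)^{t_{i,j}+s_{j,k}}(h_{k}-b)^{t_{j,k}}\\
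=a_{i,k}\,(h_{i}-b-1)^{s_{i,k}}(h_{j}-b)(h_{k}-b)^{t_{i,k}}.
\end{multline*}
No two of the three linear factors are proportional. Hence, for all distinct $i,j,k$,
\[s_{i,j}=s_{i,k},\qquad t_{j,k}=t_{i,k},\qquad t_{i,j}+s_{j,k}=1,\qquad a_{i,j}a_{j,k}=a_{i,k}.\]
The first two equations say that $s_{i,j}=s_{i}$ depends only on $i$, and that $t_{i,j}=t_{j}$ depends only on $j$.
By the third, the set $S:=\{j\mid t_{j}=1\}$ satisfies $s_{i}=\delta_{i\notin S}$ and $t_{j}=\delta_{j\in S}$.
Put $a_{i}:=a_{i,n+1}$ for $i\leq n$ and $a_{n+1}:=1$. The fourth equation, for the triples $(i,j,n+1)$ and then $(i,n+1,j)$, gives $a_{i,j}=a_{i}/a_{j}$ for all $i\neq j$.
Thus $M\simeq M(a,b,S)$.

For \eqref{m3}, by Lemma~\ref{roots} it suffices to recover the parameters from the polynomials $p_{i,j}$ of $M(a,b,S)$. Let $i\neq j$.
Since $h_{i}$ and $h_{j}$ are linearly independent, $j\in S$ if and only if $p_{i,j}$ has a factor of the form $h_{j}-c$ with $c\in\bb{C}$. This determines $S$.
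Then $b$ is read off from the factor $h_{j}-b$ of $p_{i,j}$ if $j\in S$, and from the factor $h_{j}-b-1$ of $p_{j,i}$ if $j\notin S$.
The remaining scalars are the ratios $a_{i}/a_{j}$, which determine $a$ up to a common factor.
\end{proof}

We now pass to the notation of \cite{N1}. For $S\subset\{1,\ldots,n\}$ and $b\in\bb{C}$, put
\[M_{b}^{S}:=M\big((1,\ldots,1,-1),\,b,\,S\cup\{n+1\}\big).\]
Since $-(h_{n+1}-b)=h_{1}+\cdots+h_{n}+b$, formula \eqref{action} for this module is exactly \cite[Definition~28]{N1}.
Substituting \eqref{action} into \eqref{twists} gives, for all $S\subset I$,
\begin{equation}
\label{twistM}
\mathrm{F}_{c}(M(a,b,S))=M(ca,b,S),\qquad \mathrm{F}_{\tau}(M(a,b,S))\simeq M(a',-b-1,I\setminus S),
\end{equation}
where $ca$ is the componentwise product and $a'_{i}=(-1)^{\delta_{i\in S}}a_{i}^{-1}$.

\begin{cor}[{\cite[Theorem~30]{N1}}]
\label{skeleton}
Let $n\geq2$. The modules $\mathrm{F}_{c}(M_{b}^{S})$ and $\mathrm{F}_{c}\circ\mathrm{F}_{\tau}(M_{b}^{S})$, with $c\in(\bb{C}^{*})^{n}\times\{1\}$, $b\in\bb{C}$ and $S\subset\{1,\ldots,n\}$, form a skeleton of $\ca{M}$.
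\end{cor}
\begin{proof}
By \eqref{twistM} and Theorem~\ref{main}\eqref{m3}, the first family meets each isomorphism class of modules $M(a,b,T)$ with $n+1\in T$ exactly once.
The second family does the same for $n+1\notin T$. By Theorem~\ref{main}\eqref{m2} there are no other classes.
\end{proof}

\subsection{Simplicity and submodules}
In this subsection $n\geq1$. The following theorem recovers \cite[Theorems~32 and~34]{N1}.
Lowering degrees by difference operators is an idea from \cite{N1,N2}. The use of zero sets follows the $\mathfrak{sl}_{2}$-argument of \cite{N1}, and is close in spirit to the weighting functor of \cite{N2}.

\begin{thm}
\label{simple}
Let $M=M(a,b,S)$ and $m:=(n+1)b$.
\begin{enumerate}[$($i$)$]
\item\label{s1} If $S\neq\varnothing$ and $S\neq I$, then $M$ is simple.
\item\label{s2} If $S=I$ and $m\notin\bb{N}_{0}$, then $M$ is simple.
\item\label{s3} If $S=I$ and $m\in\bb{N}_{0}$, then $M$ has exactly one nonzero proper submodule $W$. In particular $W$ and $M/W$ are simple.
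The quotient has dimension $\binom{m+n}{n}$ and lowest weight $(b-m,b,\ldots,b)$.
The module $W$ is finitely generated over $\uh$, and it lies in $\ca{M}$ only for $n=1$.
\end{enumerate}
The remaining case $S=\varnothing$ is the twist by $\tau$ of the case $S=I$, with $b$ replaced by $-b-1$.
\end{thm}
\begin{proof}
The last sentence is part of \eqref{twistM}. Let $V$ be a nonzero submodule of $M$. It is an ideal of $\ca{P}$.

For \eqref{s1}, choose a nonzero $f\in V$ of least total degree.
For $i\in S$ and $j\notin S$, the element $e_{i,j}$ acts as a nonzero multiple of $\sigma_{i,j}$. So $\sigma_{i,j}(f)-f$ lies in $V$, and it must vanish by the choice of $f$.
Fix one such pair $i,j$. For $l\in S\setminus\{i\}$ we have $\sigma_{i,l}=\sigma_{i,j}\sigma_{l,j}^{-1}$, so $f$ is fixed by $\sigma_{i,l}$ for every $l\neq i$.
By Lemma~\ref{periodic}, $f$ is constant, and $V=M$.

Now let $S=I$, and let $Z\subset\hs$ be the zero set of $V$. By \eqref{action},
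\begin{equation}
\label{eval}
(e_{i,j}\cdot f)(\lambda)=\frac{a_{i}}{a_{j}}(\lambda_{j}-b)\,f(\lambda+\alpha_{j,i}).
\end{equation}
Hence $Z$ is closed under the \emph{moves} $\lambda\mapsto\lambda+\alpha_{j,i}$, where a move is allowed if $\lambda_{j}\neq b$.
Such a move raises $\lambda_{j}$ by $1$. If $\lambda\in Z$ had $b-\lambda_{j}\notin\bb{N}_{0}$ for some $j$, then $Z$ would contain $\lambda+\sum_{i\neq j}\bb{N}_{0}\alpha_{j,i}$, contradicting Lemma~\ref{periodic}. Therefore
\[Z\subset\Lambda:=\{\lambda\in\hs\mid b-\lambda_{j}\in\bb{N}_{0}\text{ for all }j\}.\]
The numbers $b-\lambda_{j}$ add up to $m$. If $m\notin\bb{N}_{0}$, then $\Lambda$ is empty and $V=M$ by the Nullstellensatz. This proves \eqref{s2}.

Suppose $m\in\bb{N}_{0}$. The points of $\Lambda$ are the $\binom{m+n}{n}$ ways of placing $m$ identical tokens in $n+1$ boxes, with $b-\lambda_{j}$ tokens in box $j$.
A move transfers one token from a nonempty box $j$ to box $i$. So $\Lambda$ is closed under moves, and each of its points can be reached from any other.
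By the first fact and \eqref{eval}, the ideal $W$ of all polynomials vanishing on $\Lambda$ is a submodule, clearly nonzero and proper.
By the second fact and the Nullstellensatz, $Z=\Lambda$ whenever $V\neq M$.
In that case $\ca{P}/V$ is a finite dimensional $\g$-module, so $\mathfrak{h}$ acts diagonalizably on it. The ring $\ca{P}/V$ then has no nonzero nilpotent elements, and $V=W$.

The quotient $M/W$ is the space of functions on $\Lambda$. Its weights are the points of $\Lambda$, and the lowest one has all tokens in box $1$.
Finally, the ideal $W$ is finitely generated, and it is free of rank $1$ exactly when it is principal.
As its zero set is finite and nonempty, this happens exactly when $n=1$.
\end{proof}

\begin{rmk}
A remark in Section~3.1 of the arXiv version of \cite{GN} announces a correction to \cite[Theorem~32(ii)]{N1}.
Part \eqref{s1} above confirms the original statement for the modules $M_{b}^{S}$.
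See \cite[Remark~5.4]{Me} concerning an ambiguity in the definition of the modules studied in \cite{GN}.
\end{rmk}

\end{document}
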